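\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\d}{{\rm d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Level sets at critical regularity]{Level sets of Gaussian processes and stochastic PDEs when Rice's formula diverges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stationary Gaussian process with infinite second spectral moment has an infinite expected number of zeros in every interval. Klein proved in 1976 that the number itself is infinite with positive probability if $\int_0 \d h/\sigma(h)<\infty$, where $\sigma^2$ is the variance of the increments. We prove the converse for spectral densities of order $|\xi|^{-3}g(\log|\xi|)$ with $g$ regularly varying, and we find the order of the tail of the number of zeros. In particular, a non-differentiable Gaussian process can have finitely many zeros almost surely. This happens for the fractional stochastic heat equation in the critical case where the solution is $C^{1-}$ in space. There, local nondeterminism fails, the probability of more than $k$ zeros is asymptotic to an explicit multiple of $k^{-1/2}$, and the number of zeros in $[0,T]$, divided by $T^2$, converges to a stable law of index $1/2$.
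\end{abstract}
\maketitle

\section{Introduction}

How often a random function takes a given value is one of the oldest questions about sample paths. Let $X=\{X(t)\}_{t\in\R}$ be a centered stationary Gaussian process with continuous paths and spectral measure $\mathsf m$. Let $p$ be the density of $X(0)$, and put
\[
N(y;J)=\#\{t\in J: X(t)=y\},\qquad \sigma(h)=\|X(h)-X(0)\|_2 .
\]
Rice's formula, in the form proved by It\^o \cite{Ito} and Ylvisaker \cite{Ylv}, reads
\begin{equation}\label{rice}
\E N(y;[0,T])=Tp(y)\sqrt{2m_2/\pi},\qquad m_2=\int\xi^2\,\mathsf m(\d\xi)\le\infty .
\end{equation}
There is a large literature on the case $m_2<\infty$; see \cite{Kratz}. When $m_2=\infty$, formula \eqref{rice} does not say whether the level set is actually infinite. Klein \cite{Klein} proved that it is infinite with positive probability if
\begin{equation}\label{klein}
\int_0^1\frac{\d h}{\sigma(h)}<\infty .
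\end{equation}
Condition \eqref{klein} also implies that the occupation measure of $X$ has a density, the local time \cite{Berman,GH}. To our knowledge, the finiteness of level sets has remained undecided when $m_2=\infty$ and \eqref{klein} fails.

This gap contains a natural example. In the critical case of the fractional stochastic heat equation, the spatial process has $\sigma^2(h)\asymp h^2\log(1/h)$. The usual route to fine properties of paths is strong local nondeterminism (SLND), whose validity in this case was left open; see \cite{HSWX,LZ}. Lee and Zhang \cite{LZ} recently obtained the exact moduli of continuity without it. We show that SLND fails, and that the level sets behave unlike those of either smooth or fractional processes.

If the spectral density decays like $|\xi|^{-b}$, then $m_2<\infty$ for $b>3$, and \eqref{klein} holds for $b<3$. We therefore work in the following class.

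\begin{assumption}\label{ass}
Outside some interval $[-\xi_0,\xi_0]$, the measure $\mathsf m$ has a density $f(\xi)\asymp|\xi|^{-3}g(\log|\xi|)$, where $g:[0,\infty)\to(0,\infty)$ is continuous and regularly varying at infinity of index $\gamma\in\R$.
\end{assumption}

Our first result is that Klein's condition is necessary.

\begin{theorem}\label{th:crit}
Under Assumption \ref{ass}, for every $y\in\R$ and $T>0$,
\[
N(y;[0,T])<\infty\ \text{ a.s.}\quad\Longleftrightarrow\quad \int_0^1\frac{\d h}{\sigma(h)}=\infty .
\]
If the integral diverges and $m_2=\infty$, then almost surely $X$ is differentiable almost nowhere and its occupation measure is singular.
\end{theorem}

The rate at which the integral diverges determines the tail. Put
\[
G(x)=\int_1^x\frac{\d z}{\sqrt{zg(z)}} .
\]

\begin{theorem}\label{th:tail}
Under Assumption \ref{ass} with $\gamma>-1$, for every $y\in\R$ and $T>0$,
\[
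\P\big\{N(y;[0,T])>\sqrt{xg(x)}\,G(x)\big\}\asymp\frac1{G(x)}\qquad\text{as }x\to\infty .
\]
In particular, $\P\{N(y;[0,T])>k\}\asymp\sqrt{g(k)/k}$ if $-1<\gamma<1$.
\end{theorem}

\begin{remark}
Let $f(\xi)\asymp|\xi|^{-3}(\log|\xi|)^\gamma$. The number of zeros is a.s.\ finite with infinite mean exactly when $-1\le\gamma\le1$. Its tail has order $k^{(\gamma-1)/2}$ for $|\gamma|<1$, and order $1/\log k$ for $\gamma=1$.
\end{remark}

When the generalized derivative of $X$ is log-correlated, we obtain an exact substitute for \eqref{rice}, and a limit theorem.

\begin{theorem}\label{th:exact}
Suppose that Assumption \ref{ass} holds with $g\equiv1$ and that, for some $A>0$,
\begin{equation}\label{log}
h\mapsto\sigma^2(h)-Ah^2\log(1/|h|)\quad\text{belongs to }C^3(\R).
\end{equation}
Then, for every $y\in\R$ and $T>0$,
\begin{equation}\label{exact}
\P\{N(y;[0,T])>k\}\sim Tp(y)\sqrt{\frac{A}{\pi k}}\qquad\text{as }k\to\infty .
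\end{equation}
Suppose also that $\mathsf m$ has a continuous positive density $f$ on $\R$, with $|\xi|^3f(\xi)\to A/2$ at infinity. Then, with $\mathsf Z$ standard normal,
\begin{equation}\label{stable}
\frac{N(y;[0,T])}{T^2}\ \xrightarrow{\ d\ }\ \frac{A\,p(y)^2}{2\mathsf Z^2}\qquad\text{as }T\to\infty .
\end{equation}
\end{theorem}

Now consider the equation studied in \cite{LZ},
\begin{equation}\label{spde}
\partial_tu=-(-\Delta)^{\alpha/2}u+\dot W,\qquad u(0,\cdot)=0,
\end{equation}
on $\R$, where $\dot W$ is Gaussian with covariance $|t-s|^{2H-2}\delta(x-x')$ and $H\in(1/2,1)$.

\begin{theorem}\label{th:spde}
Let $2H\alpha=3$ and $t>0$. The process $X=u(t,\cdot)$ is not locally nondeterministic, and its occupation measure is a.s.\ singular. For each $y$, its level set at $y$ is a.s.\ locally finite, and \eqref{exact} and \eqref{stable} hold with $A=\Gamma(2H-1)/\pi$.
\end{theorem}

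Two lines of earlier work are close to ours. Lifshits \cite{Lifshits} found a class of almost smooth stationary Gaussian processes without local time. We have not compared his hypotheses with ours, and we claim no priority for the singularity of the occupation measure within his class. In the deterministic setting, Anderson and Pitt \cite{AP} showed that almost all level sets are countable for a class of functions containing the Takagi function. Buczolich \cite{Buc} showed that almost all level sets of the Takagi function are finite and that its occupation measure is singular; see also \cite{Allaart,LM}. That function is an analogue of the case $g\equiv1$.

Our proof starts from a slope attached to each interval, namely the best linear unbiased estimator of a linear trend. It plays the role of the truncated derivative in \cite{LZ}, and along nested intervals it is exactly a random walk. Zeros multiply when this walk is near $0$, much as in a critical branching process. Different intervals are not independent, so we do not construct a branching process. We study instead a subadditive function of intervals, and bound its value on flat intervals by the square root of its defect of additivity. The resulting recursion resembles the one Lyons \cite{Lyons} used for percolation on trees.

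Section \ref{s:general} states two general results, in which the level is integrated out. Section \ref{s:slnd} shows that local nondeterminism fails. Section \ref{s:pre} develops the Gaussian tools, and Section \ref{s:pfgen} proves the general results. Theorems \ref{th:crit}, \ref{th:tail} and \ref{th:exact} are deduced in Section \ref{s:pfmain}. Section \ref{s:spde} treats \eqref{spde} and its analogues in higher dimensions.

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Constants $c,C$ may change from line to line. They never depend on the parameter $\lambda$ introduced below. Lebesgue measure is $|\cdot|$, and $\osc_J$ is the oscillation on $J$. We let $\D_n$ be the family of closed dyadic subintervals of $[0,1]$ of length $2^{-n}$, and $I_n=[0,2^{-n}]$.

\section{General results}\label{s:general}

In Sections \ref{s:general}--\ref{s:pfgen}, $X$ is either stationary, or has stationary increments and $X(0)=0$. In both cases $\sigma^2(h)=\int|e^{ih\xi}-1|^2\mathsf m(\d\xi)$, and Assumption \ref{ass} is in force. Put $a_n=\sqrt{g(n)}$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, there is $q\ge3$ such that
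\begin{equation}\label{potter}
g(x)\lesssim g(x')(1+|x-x'|)^{2q-4}\qquad\text{for all }x,x'\ge0 .
\end{equation}

For $\lambda\in(0,1)$ and a compact set $J$, define
\[
\phi_J(y)=1-(1-\lambda)^{N(y;J)},\qquad V_J=\int\phi_J(y)\,\d y,\qquad O_{J,J'}=\int\phi_J(y)\phi_{J'}(y)\,\d y .
\]
Thus $\phi_J(y)=1$ when $N(y;J)=\infty$. These are Borel functions, because $\{N\ge k\}$ is an $F_\sigma$ set of pairs (path, level). We drop the subscript from $\phi$ and $V$ when $J=[0,1]$.

\begin{theorem}\label{th:gen}
If $\gamma<0$, then $\E V\to0$ as $\lambda\to0$. If $\gamma>-1$, then for all $\lambda\in(0,1)$ and $n\ge2$,
\begin{align}
\|V\|_2&\lesssim\sqrt{ng(n)}\,(\lambda+1/n),\label{gen1}\\
\E V&\lesssim\lambda\sqrt{ng(n)}+1/G(n).\label{gen2}
\end{align}
\end{theorem}

\begin{theorem}\label{th:occ}
Suppose that $g\equiv1$ and \eqref{log} holds. As $\lambda\to0$, the measure $\lambda^{-1/2}\phi(y)\,\d y$ converges weakly, in probability, to $\sqrt A$ times the occupation measure of $X$ on $[0,1]$.
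\end{theorem}

\section{Comparison with SLND}\label{s:slnd}

As in \cite{LZ}, call $X$ \emph{locally nondeterministic} on an interval if for each $n$ there is $c_n>0$ such that, for all points of that interval,
\[
\Var(X(t)\mid X(t_1),\dots,X(t_n))\ge c_n\min_i\sigma^2(t-t_i).
\]
SLND requires $c_n$ to be independent of $n$.

\begin{proposition}\label{prop:lnd}
Under Assumption \ref{ass}, this inequality fails for $n=2$ on every interval.
\end{proposition}

\begin{proof}
Let $2^{-n-1}\le h\le2^{-n}$. Split the spectral integrals into dyadic shells and use \eqref{potter}. This gives
\begin{gather}
\sigma^2(h)\asymp h^2\sum_{m=0}^na_m^2,\label{first}\\
\|X(t+h)-2X(t)+X(t-h)\|_2^2\lesssim\int(1\wedge h^4\xi^4)\,\mathsf m(\d\xi)\lesssim h^2a_n^2 .\label{second}
\end{gather}
Since $\sum_{m\le n}a_m^2\gtrsim na_n^2$, we get $\Var(X(t)\mid X(t-h),X(t+h))\lesssim\sigma^2(h)/n$.
\end{proof}

For the critical heat equation, this shows that the lower bound $c\min_i|x-x_i|^2$ of Chen, Lee and Xia \cite{CLX} for the conditional variance cannot be improved.

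\section{Preliminaries}\label{s:pre}

For a finitely supported signed measure $\mu$, write $X(\mu)=\int X\,\d\mu$. Put
\[
f_0(\xi)=(1+|\xi|)^{-3}g(\log(1+|\xi|)),\qquad \|\mu\|_*^2=\int|\hat\mu|^2f_0\,\d\xi .
\]
By Parseval's identity, for $\psi\in C_c^\infty(\R)$,
\begin{equation}\label{dual}
|\mu(\psi)|^2\le\|\mu\|_*^2\int|\hat\psi|^2f_0^{-1}\,\d\xi .
\end{equation}

\begin{lemma}\label{lem:norm}
We have $\|X(\mu)\|_2\asymp\|\mu\|_*$ for all $\mu$ supported in $[0,1]$ with total mass zero. If $X$ is stationary, the total mass may be arbitrary.
\end{lemma}

\begin{proof}
Apply \eqref{dual} to smooth cutoffs of exponentials. This gives $|\hat\mu(z)|\lesssim\|\mu\|_*$, locally uniformly in $z\in\mathbb C$. If $\hat\mu(0)=0$, it follows that $|\hat\mu(z)|\lesssim|z|\|\mu\|_*$ locally. Since $\|X(\mu)\|_2^2=\int|\hat\mu|^2\d\mathsf m$, the upper bound follows.

If the lower bound failed, there would be $\mu_k$ with $\|\mu_k\|_*=1$ and $\int_{|\xi|>\xi_0}|\hat\mu_k|^2f_0\to0$. By Montel's theorem, a subsequence of $\hat\mu_k$ converges locally uniformly to an entire function. The limit vanishes on $(\xi_0,\infty)$, hence everywhere. Then $\|\mu_k\|_*\to0$ along the subsequence, a contradiction.
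\end{proof}

\begin{lemma}[Resampling]\label{lem:shift}
Let $J,J'\subset[0,1]$ be compact intervals at distance $d>0$, with $J$ to the left of $J'$. There is a centered variable $\zeta$, jointly Gaussian with $X$ and with density $p_\zeta$, such that
\begin{equation}\label{shift}
\E O_{J,J'}=\E\iint\phi_J(y)\phi_{J'}(y')\,p_\zeta(\zeta+y-y')\,\d y\,\d y' .
\end{equation}
The identity persists, with the same $\zeta$, if a deterministic continuous function is added to $X$. If $|J'|\le d$, we can arrange that $\|\zeta\|_2\asymp d\sqrt{g(\log(1/d))}$.

If $X$ is stationary, there is a nondegenerate centered Gaussian variable $\zeta_0$, independent of $(X(t)-\zeta_0)_{t\in[0,1]}$, and for every $y$,
\begin{equation}\label{level}
\E\phi(y)=\E\int\phi(y')\,p_{\zeta_0}(\zeta_0+y-y')\,\d y'\lesssim\E V .
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi\in C_c^\infty$ equal to $0$ on $[0,\max J]$ and to $1$ on $J'$. By Lemma \ref{lem:norm} and \eqref{dual}, $\psi$ belongs to the Cameron--Martin space of $X$ on $[0,1]$. Hence $X=X^\circ+\zeta\psi$ on $[0,1]$, where $\zeta$ is independent of $X^\circ$ and $1/\|\zeta\|_2=\sup_\mu\mu(\psi)/\|X(\mu)\|_2$. Replacing $\zeta$ by $x$ leaves $\phi_J$ unchanged and turns $\phi_{J'}(y)$ into $\phi_{J'}(y-x+\zeta)$. Integrating against $p_\zeta(x)\,\d x$ shows that the double integral in \eqref{shift} is $\E[O_{J,J'}\mid X^\circ]$. The same argument with $\psi=1$ on $[0,1]$ gives \eqref{level}.

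If $|J'|\le d$, take $\psi(t)=\psi_0((t-\min J')/d)$, where $\psi_0$ is a fixed smooth function supported in $[-1/2,2]$ and equal to $1$ on $[0,1]$. By \eqref{potter}, $\int|\hat\psi|^2f_0^{-1}\lesssim d^{-2}/g(\log(1/d))$. This bounds $\|\zeta\|_2$ from below. The second difference of $\psi$ at the endpoints and midpoint of the gap equals $1$, so \eqref{second} gives the matching upper bound.
\end{proof}

\subsection{Slopes}
For an interval $J=[s,t]$, let $Z_J=(X(t)-X(s))/(t-s)$. Let $\Y_J$ be the closed span in $L^2$ of the variables $X(\mu)$, where $\mu$ is supported in $J$ and annihilates all affine functions. Define the \emph{slope}
\[
S_J=Z_J-\E[Z_J\mid\Y_J].
\]
Write $S_n=S_{I_n}$ and $s_n=\|S_n\|_2$.

If $J\subset I$, then $\Y_J\subset\Y_I$ and $Z_J-Z_I\in\Y_I$. Hence $Z_J-S_I$ and $S_J-S_I$ belong to $\Y_I$. This has two consequences, which we use throughout.
\begin{itemize}
\item Along decreasing intervals, the slopes have independent increments. In particular, $s_n$ is nondecreasing.
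\item The increments of $X(t)-S_Jt$ on $J$ belong to $\Y_J$, and $\Y_J$ is independent of $(S_I)_{I\supset J}$.
\end{itemize}
The second fact defines the conditional law of the increments on $J$, given $S_J=x$, for every $x\in\R$.

\begin{lemma}\label{lem:slope}
The following hold uniformly in $n\ge0$.
\begin{enumerate}
\item[(i)] If $y_J\in\Y_J$ for $J\in\D_n$, then $\|\sum y_J\|_2^2\lesssim\sum\|y_J\|_2^2$.
\item[(ii)] If $|I|=2^{-n}$ and $J$ is a half of $I$, then $\|Z_I-S_I\|_2+\|S_J-S_I\|_2\lesssim a_n$. Moreover, $s_n^2\asymp\sum_{m\le n}a_m^2$.
\item[(iii)] If $|I|=2^{-n}$, there is a $\Y_I$-measurable variable $R_I$ with $\P\{R_I>r\}\le Ce^{-cr^2}$ such that
\[
\osc_L\,(X(t)-S_It)\le R_I\,a_nk^q|L|
\]
for all $k\ge1$ and all intervals $L\subset I$ with $|L|\ge2^{-k}|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A measure $\mu$ in the definition of $\Y_J$ equals $\nu''$ for a continuous piecewise linear function $\nu$ supported in $J$. Thus $\|\mu\|_*^2=\int|\hat\nu|^2w$, where $w=\xi^4f_0$. Put $w_n=w+2^na_n^2$. By \eqref{potter}, $w_n(\xi)\asymp w(2^n+|\xi|)$. Therefore $w_n\asymp w$ on $|\xi|\ge2^n$, and
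\begin{equation}\label{temper}
w_n(\xi+2^nz)\lesssim(1+|z|)^2w_n(\xi).
\end{equation}
Cauchy--Schwarz gives $\sup|\hat\nu|^2\le2^{-n}(2\pi)^{-1}\int|\hat\nu|^2$. So the frequencies $|\xi|\le2^n$ carry at most a fraction $1/\pi$ of $\int|\hat\nu|^2$, and
\begin{equation}\label{local}
\|X(\mu)\|_2^2\asymp\int|\hat\nu|^2w_n\,\d\xi .
\end{equation}

Fix an even Schwartz probability density $\Phi$ with $\hat\Phi$ supported in $[-1/2,1/2]$. Put $\tilde w(\xi)=\int w_n(\xi+2^nz)\Phi(z)\,\d z$. By \eqref{temper}, $\tilde w\asymp w_n$. The Fourier transform of $\tilde w$ is supported in $[-2^{-n-1},2^{-n-1}]$. Hence $\int\hat\nu_J\overline{\hat\nu_{J'}}\tilde w=0$ for disjoint $J,J'\in\D_n$, as one sees by first mollifying $\nu_J$ and $\nu_{J'}$. It follows that
\[
\Big\|\sum X(\mu_J)\Big\|_2^2\lesssim\int\Big|\sum\hat\nu_J\Big|^2\tilde w\le3\sum\int|\hat\nu_J|^2\tilde w\lesssim\sum\|X(\mu_J)\|_2^2 .
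\]

(ii) By translation invariance, take $I=I_n$. For $\mu=\nu''$ supported in $I$,
\[
|\E[Z_IX(\mu)]|\le\int(|\xi|\wedge2^{n+1})\,\xi^2|\hat\nu|\,\d\mathsf m .
\]
By \eqref{local}, the part $|\xi|\le\xi_0$ is at most $C\sup|\hat\nu|\lesssim2^{-n}a_n^{-1}\|X(\mu)\|_2\lesssim a_n\|X(\mu)\|_2$. The remaining part obeys the same bound, by Cauchy--Schwarz and
\[
\int(\xi^2\wedge4^n)\frac{\xi^4f_0^2}{w_n}\lesssim\frac1{2^na_n^2}\int_0^{2^n}g(\log(1+\xi))^2\d\xi+4^n\int_{2^n}^\infty f_0\lesssim a_n^2 .
\]
Thus $\|Z_I-S_I\|_2\lesssim a_n$. Together with \eqref{second}, this gives $\|S_J-S_I\|_2\lesssim a_n$. Together with \eqref{first}, it gives the order of $s_n$ for large $n$. Finally, $s_0>0$: the variable $S_0$ is a limit of variables $X(\mu)$ with $\int t\,\d\mu=1$, whose norms are bounded below by \eqref{dual} and Lemma \ref{lem:norm}.

(iii) Let $J$ be one of the $2^l$ intervals obtained by bisecting $I$ a total of $l$ times. By (ii) and \eqref{potter}, $\|Z_J-S_I\|_2\lesssim a_n(1+l)^{q-1}$. Let $R$ be the supremum of $|Z_J-S_I|/(a_n(1+l)^q)$ over all $l$ and $J$. Then
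\[
\P\{R>r\}\le1\wedge\sum_{l\ge0}2^{l+1}e^{-cr^2(1+l)^2}\le Ce^{-cr^2}.
\]
Up to its endpoints, any subinterval of $L$ is a nonoverlapping union of such intervals $J$, with at most two of each length. Summing the increments proves (iii) with $R_I=CR$.
\end{proof}

If $\gamma>-1$, Karamata's theorem and (ii) give, for $n\ge2$,
\begin{equation}\label{sn}
s_n\asymp\sqrt n\,a_n,\qquad s_{2n}\asymp s_n,\qquad \lim_{D\to\infty}\inf_{m\ge1}\frac{s_{Dm}}{s_m}=\infty,\qquad \int_{2^{-n}}^1\frac{\d h}{\sigma(h)}\asymp G(n).
\end{equation}

\subsection{Averaging}
The next lemma is a standard consequence of the Wiener chaos decomposition \cite{Janson}, in the spirit of Gebelein's inequality.

\begin{lemma}\label{lem:chaos}
Let $E_i$ be finitely many closed subspaces of a Gaussian space, such that $\|\sum e_i\|_2^2\le\Lambda\sum\|e_i\|_2^2$ whenever $e_i\in E_i$. If $F_i\in L^2$ is $E_i$-measurable, then $\Var(\sum F_i)\le\Lambda\sum\Var(F_i)$.
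\end{lemma}

\begin{proof}
Let $P_i$ be the projection onto $E_i$. The hypothesis is equivalent to $\sum P_i\le\Lambda$. Then $\sum P_i^{\otimes r}\le(\sum P_i)\otimes\mathrm{Id}\le\Lambda$ for every $r\ge1$. So the spaces $E_i^{\otimes r}$ satisfy the same hypothesis. The $r$th chaos kernel of $F_i$ lies in $E_i^{\otimes r}$, and we sum over $r$.
\end{proof}

If $J\cap J'$ is finite, then $\phi_{J\cup J'}=\phi_J+\phi_{J'}-\phi_J\phi_{J'}$ at all but finitely many levels. So $V$ is subadditive. More precisely, if $I$ is divided into intervals $J_1,J_2,\dots$, then
\begin{equation}\label{defect}
\sum_iV_{J_i}-V_I\ge O_{J_a,J_b}\ge0\qquad\text{for all }a\ne b,
\end{equation}
and the first inequality is an equality when there are two intervals. Define
\[
U_J=\frac{V_J}{|J|},\qquad U_n=U_{I_n},\qquad\beta_n=\E U_n,\qquad b_n(x)=\E[U_n\mid S_n=x].
\]
The function $b_n$ is even, since $X$ and $-X$ have the same law and the same $V$. For $m<n$, let $\bar U_{m,n}$ be the average of $U_J$ over all $J\in\D_n$ contained in $I_m$. The law of $(U_J,S_J,S_m)$ is the same for all these $J$, and $U_m\le\bar U_{m,n}$. In particular, $\beta_n$ and $\|U_n\|_2$ are nondecreasing. Also,
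\begin{equation}\label{trivial}
U_n\le2^n\osc_{I_n}X\le|S_n|+a_nR_{I_n}.
\end{equation}

\begin{lemma}\label{lem:avg}
If $s_n>s_m$, then for every $x\in\R$,
\begin{gather}
\Var(\bar U_{m,n}\mid S_m=x)\lesssim\frac{a_m^2}{s_n^2-s_m^2}\,\E[U_n^2\mid S_m=x],\label{avg1}\\
\|\bar U_{m,n}-\beta_n\|_2\le\Big(\frac{s_m^2}{s_n^2}+\frac{Ca_m}{\sqrt{s_n^2-s_m^2}}\Big)\|U_n\|_2 .\label{avg2}
\end{gather}
\end{lemma}

\begin{proof}
Given $S_m=x$, the variable $U_J$ is a function of the space $E_J=\Y_J\oplus\R(S_J-S_m)$. These spaces are jointly independent of $S_m$. Let $J^l$ be the ancestor of $J$ in $\D_l$. Write $S_J-S_m$ as the sum of the terms $S_{J^{l+1}}-S_{J^l}\in\Y_{J^l}$. Lemma \ref{lem:slope}(i)--(ii), applied at each level $l$, gives
\[
\Big\|\sum_Jc_J(S_J-S_m)\Big\|_2\lesssim\sum_{l=m}^{n-1}a_l2^{(n-l)/2}\Big(\sum_Jc_J^2\Big)^{1/2}\lesssim a_m2^{(n-m)/2}\Big(\sum_Jc_J^2\Big)^{1/2}.
\]
Note that $\|S_J-S_m\|_2^2=s_n^2-s_m^2\lesssim a_m^22^{n-m}$. Using Lemma \ref{lem:slope}(i) for the components in $\Y_J$, we see that Lemma \ref{lem:chaos} applies with $\Lambda=C2^{n-m}a_m^2/(s_n^2-s_m^2)$. This proves \eqref{avg1}.

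Next, $\E[\bar U_{m,n}\mid S_m]=\E[b_n(S_n)\mid S_m]$. The correlation of $S_m$ and $S_n$ is $s_m/s_n$, and the Hermite expansion of the even function $b_n$ has no linear term. So this conditional mean is within $(s_m/s_n)^2\|U_n\|_2$ of $\beta_n$ in $L^2$. With \eqref{avg1}, this gives \eqref{avg2}.
\end{proof}

\section{Proofs of general results}\label{s:pfgen}

\subsection{Proof of Theorem \ref{th:gen}}
We follow two quantities across scales:
\[
v_n=\frac{\|U_n\|_2}{s_n},\qquad\vartheta_n=\frac{\E[U_n|S_n|]}{s_n^2}.
\]
By \eqref{trivial}, $\sup_nv_n<\infty$. The first lemma gives their behavior at infinitely small scales.

\begin{lemma}\label{lem:micro}
Let $M_n=2^n\E|\{y:N(y;I_n)\ge2\}|$. If $\gamma<0$, then $M_n\to0$. If $\gamma>-1$, then $M_n=o(s_n)$, and for each fixed $\lambda$,
\begin{equation}\label{terminal}
\vartheta_n\to\lambda,\qquad\beta_n/s_n\to\lambda\sqrt{2/\pi}.
\end{equation}
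\end{lemma}

\begin{proof}
Let $n$ be large and put $\epsilon_m=a_m\log m$. For $J\in\D_m$, let $\hat J$ be its parent, and let $J^+$ be the interval with the same left endpoint and twice the length. Call $J$ \emph{regular} if
\[
\osc_{J^+}(X(t)-S_Jt)\le\tfrac12\epsilon_m|J|\quad\text{and}\quad|S_J-S_{\hat J}|\le\epsilon_m .
\]
By Lemma \ref{lem:slope}, this fails with probability at most $Ce^{-c\log^2m}$. Call $J$ \emph{steep} if it is regular and $|S_J|>\epsilon_m$.

Suppose that $X(t)=X(t')$ with $t<t'$ in $I_n$. Choose $m\ge n$ with $2^{-m-1}<t'-t\le2^{-m}$, and $J\in\D_m$ with $t\in J\subset I_n$. Then $t'\in J^+$, so $J$ is not steep. Thus the levels taken twice are covered by the images of the maximal non-steep dyadic intervals in $I_n$.

By Cauchy--Schwarz, the irregular intervals contribute at most $C\sum_{m\ge n}s_me^{-c\log^2m}=o(1)$ to $M_n$. A regular non-steep $J\in\D_m$ has $\osc_JX\le2\epsilon_m|J|$. Choose an independent uniform point of $I_n$. Let $\tau$ be the first $m\ge n$ for which the interval of $\D_m$ containing this point is not steep. Then
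\[
M_n\le2\,\E[\epsilon_\tau;\tau<\infty]+o(1).
\]
If $\gamma<0$, then $\epsilon_m\to0$, which proves the first claim.

Let $\gamma>-1$. Represent the successive slopes at the chosen point as $B(s_l^2)$, where $B$ is a Brownian motion. On $\{\tau>m\}$, these slopes have constant sign and exceed $\epsilon_l$ in modulus for $n\le l\le m$. Given such values, $B$ vanishes in $[s_l^2,s_{l+1}^2]$ with probability at most
\[
\exp\big(-2\epsilon_l\epsilon_{l+1}/(s_{l+1}^2-s_l^2)\big)\le e^{-c\log^2l}.
\]
These bounds sum to at most $1/2$. By the arcsine law,
\[
\P\{\tau>m\}\le2\,\P\{B\ne0\text{ on }[s_n^2,s_m^2]\}\le2s_n/s_m .
\]
Grouping the values of $\tau$ dyadically and using \eqref{sn}, we get
\[
\E[\epsilon_\tau;\tau<\infty]\lesssim\sum_{i\ge0}\epsilon_{2^in}\frac{s_n}{s_{2^in}}\lesssim s_n\frac{\log n}{\sqrt n}.
\]
So $M_n=o(s_n)$. Since $\phi_{I_n}=\lambda$ at levels taken exactly once, $\E\big|U_n-\lambda|S_n|\big|\le M_n+Ca_n=o(s_n)$. By \eqref{trivial}, the same holds in $L^2$. This gives \eqref{terminal}.
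\end{proof}

A level taken infinitely often on $[0,1]$ is taken twice on some $J\in\D_n$. Hence $\lim_{\lambda\to0}\E V=\E|\{y:N(y;[0,1])=\infty\}|\le M_n$ for every $n$. This proves the theorem for $\gamma<0$.

From now on, let $\gamma>-1$. By \eqref{sn}, we can fix $D=2^\kappa$, with $\kappa$ a positive integer, such that $s_{Dm}\ge12s_m$ for all $m\ge1$. In the next two lemmas, $m$ exceeds a threshold that does not depend on $\lambda$.

\begin{lemma}\label{lem:tanaka}
There is $c_0>0$ such that, with $b_m^*=\int b_m(a_mx)e^{-c_0x^2}\d x$,
\begin{equation}\label{tanaka}
\vartheta_{m-1}-\vartheta_m\le\frac{C\,b_m^*}{m\,s_m},\qquad v_m\le C\vartheta_{Dm}+\tfrac14v_{Dm}.
\end{equation}
\end{lemma}

\begin{proof}
The variable $\eta=S_{m-1}/s_{m-1}^2-S_m/s_m^2$ is orthogonal to $S_m$ and to $\Y_{I_m}$. Hence it is independent of $(U_m,S_m)$. Its variance is $s_{m-1}^{-2}-s_m^{-2}\le\varsigma^2$, where $\varsigma=Ca_m/s_m^2$. So $\E|z+\eta|-|z|\le\varsigma e^{-z^2/(2\varsigma^2)}$ for all $z$. By subadditivity,
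\[
\vartheta_{m-1}\le\E\big[U_m\,|S_m/s_m^2+\eta|\big]\le\vartheta_m+\varsigma\,\E\big[b_m(S_m)e^{-c_0S_m^2/a_m^2}\big].
\]
The density of $S_m$ is at most $1/s_m$, and $a_m^2/s_m^2\asymp1/m$. This proves the first inequality.

Let $n=Dm$. Splitting according to whether $|S_n|\ge\epsilon s_n$ gives $\beta_n\le s_n(\epsilon^{-1}\vartheta_n+\sqrt\epsilon\,v_n)$. By $U_m\le\bar U_{m,n}$ and \eqref{avg2},
\[
v_m\le\frac{s_n}{s_m}\Big[\frac{\vartheta_n}\epsilon+\Big(\sqrt\epsilon+\frac{s_m^2}{s_n^2}+\frac C{\sqrt m}\Big)v_n\Big].
\]
Since $12\le s_n/s_m\le C$, it remains to take $\epsilon$ small and $m$ large.
\end{proof}

The next lemma is the central estimate. On an interval with small slope, the images of different subintervals tend to overlap. So a large value of $V$ forces a defect in \eqref{defect}.

\begin{lemma}\label{lem:overlap}
For $1\le k\le m$ and $n\ge Dm$,
\[
b_m^*\le C2^{-k/2}\|U_n\|_2+\exp(Ck^{2q+1})\sqrt{s_m(\beta_{m+k}-\beta_m)} .
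\]
\end{lemma}

\begin{proof}
Reweight $\P$ by a function of $S_m$ to get a probability $\Q$ under which $S_m$ is centered Gaussian with variance $a_m^2/(2c_0)\le s_m^2$. Then $b_m^*=C\,\E_\Q U_m$ and $\d\Q/\d\P\lesssim s_m/a_m$. Under $\Q$, the law of $\Y_{I_m}$ is unchanged. Every variable in the Gaussian space of $X$ remains centered Gaussian, and its variance does not increase.

For $J\in\D_n$ inside $I_m$, the $\Q$-variance of $S_J$ lies in $[\frac34s_n^2,s_n^2]$. Comparing densities gives $\E_\Q U_J^2\le2\|U_n\|_2^2$. By subadditivity and convexity,
\begin{equation}\label{Qbound}
\E_\Q U_J^2\le2\|U_n\|_2^2\qquad\text{for all dyadic }J\subset I_m\text{ with }|J|\ge2^{-n}.
\end{equation}

Now let $J,J'$ range over the intervals of $\D_{m+k}$ in $I_m$. For a disjoint pair at distance $d$, take $\zeta$ from Lemma \ref{lem:shift}. Since $4^{-m}\le d\le2^{-m}$, we have $\|\zeta\|_2\asymp da_m$. Let $\mathcal E$ be the event that
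\[
|S_m|\le ra_m,\qquad R_{I_m}\le r,\qquad|\zeta|\le r\|\zeta\|_2\ \text{ for all disjoint pairs}.
\]
Taking $r$ to be a large multiple of $\sqrt k$ gives $\Q(\mathcal E^c)\lesssim4^ke^{-cr^2}\le2^{-k}$.

The convex hull of a disjoint pair has length at most $3d$. On $\mathcal E$, Lemma \ref{lem:slope}(iii) bounds the oscillation of $X$ on this hull by $Crk^qda_m$. So, on $\mathcal E$, the density in \eqref{shift} is at least $\exp(-Ck^{2q+1})/(2^{-m}a_m)$ wherever $\phi_J(y)\phi_{J'}(y')\neq0$. By \eqref{defect}, $\E O_{J,J'}\le2^{-m}(\beta_{m+k}-\beta_m)$. Therefore
\[
\E_\Q[V_JV_{J'};\mathcal E]\lesssim\frac{s_m}{a_m}\E[V_JV_{J'};\mathcal E]\le\exp(Ck^{2q+1})\,4^{-m}s_m(\beta_{m+k}-\beta_m).
\]
Subadditivity gives
\[
U_m^2\le3\cdot4^{-k}\sum_JU_J^2+4^m\sum_{J\cap J'=\varnothing}V_JV_{J'} .
\]
With \eqref{Qbound}, we obtain
\[
\E_\Q[U_m^2;\mathcal E]\le6\cdot2^{-k}\|U_n\|_2^2+\exp(Ck^{2q+1})\,s_m(\beta_{m+k}-\beta_m).
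\]
Finally, $\E_\Q[U_m;\mathcal E^c]\lesssim2^{-k/2}\|U_n\|_2$ by \eqref{Qbound} and Cauchy--Schwarz.
\end{proof}

We now combine the lemmas over blocks of scales. A tilde denotes evaluation at $n=2^j$, so that $\tilde s_j=s_{2^j}$, and so on. Put
\[
\Delta_j=\tilde\beta_{j+1}-\tilde\beta_j,\qquad d_j=\Big(\frac{\Delta_j}{2^j\tilde s_j}\Big)^{1/2},\qquad v_j^*=\sup_{i\ge j}\tilde v_i .
\]
Sum the first inequality of \eqref{tanaka} over $2^i<m\le2^{i+1}$. Apply Lemma \ref{lem:overlap} with $n=2^{i+1+\kappa}$ and any $k\le2^i$. Since $\sum_m(\beta_{m+k}-\beta_m)\le k(\Delta_i+\Delta_{i+1})$, Cauchy--Schwarz gives
\[
\tilde\vartheta_i-\tilde\vartheta_{i+1}\le C2^{-k/2}v_i^*+\exp(Ck^{2q+1})(d_i+d_{i+1}).
\]

Sum this over $i\ge j+\kappa$, choosing $k=k_0+\lceil4\log_2(1+i-j)\rceil$. This choice is admissible for $j\ge j_0(k_0)$, and it gives $\exp(Ck^{2q+1})\le C_{k_0}2^{(i-j)/8}$. By \eqref{terminal} and the second inequality of \eqref{tanaka},
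\[
\tilde v_j\le C\lambda+C_{k_0}\sum_{i\ge j}2^{(i-j)/8}d_i+\big(\tfrac14+C2^{-k_0/2}\big)v_j^* .
\]
Fix $k_0$ so that the last coefficient is at most $1/2$. The right side is nonincreasing in $j$, so we may replace the left side by $v_j^*$ and absorb the last term. Another use of Cauchy--Schwarz gives, for $j\ge j_0$,
\begin{equation}\label{master}
(v_j^*)^2\lesssim\lambda^2+\frac{Q_j}{2^j\tilde s_j},\qquad\text{where}\quad Q_j=\sum_{i\ge j}2^{-(i-j)/2}\frac{\tilde s_j}{\tilde s_i}\Delta_i .
\end{equation}

For $i\ge j$ we have $\Delta_i\le\tilde\beta_{i+1}\lesssim\tilde s_iv_j^*$, so $Q_j\lesssim\tilde s_jv_j^*$. Inserting this into \eqref{master} yields $v_j^*\lesssim\lambda+2^{-j}$. As $\|U_n\|_2$ is nondecreasing,
\begin{equation}\label{L2}
\|V\|_2\le\|U_n\|_2\lesssim s_n(\lambda+1/n)\qquad\text{for all }n\ge1 .
\end{equation}
This proves \eqref{gen1}.

For \eqref{gen2}, it suffices to take $n=2^{j_1}$ with $j_1\ge j_0\ge1$. We may assume that $\beta_0\ge K\lambda s_n$ for a large constant $K$, since otherwise there is nothing to prove. Then \eqref{L2} forces $\lambda\le1/n$. Put $\rho_j=2^j/\tilde s_j$, and let $j_0\le j\le j_1$. Since $K\lambda\le\tilde\beta_j/\tilde s_j\le v_j^*$, the term $\lambda^2$ in \eqref{master} can be absorbed, and
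\[
\rho_j\tilde\beta_j^2\lesssim Q_j,\qquad\rho_jQ_j\lesssim2^jv_j^*\lesssim1 .
\]
So $B_j=\tilde\beta_j+Q_j$ satisfies $\rho_jB_j^2\lesssim Q_j$. On the other hand, $Q_{j-1}\le\Delta_{j-1}+2^{-1/2}Q_j$, which means that $B_j-B_{j-1}\ge(1-2^{-1/2})Q_j$. Hence
\[
\rho_j\lesssim\frac{B_j-B_{j-1}}{B_j^2}\le\frac1{B_{j-1}}-\frac1{B_j}.
\]
Summing over $j_0\le j\le j_1$ gives $G(n)\lesssim1/B_{j_0-1}\le1/\beta_0$. This proves \eqref{gen2}. \qed

\subsection{Proof of Theorem \ref{th:occ}}
We first treat a model with exact scaling, built from the logarithmic kernel of Bacry and Muzy \cite{BM}. Let $X_*$ have stationary increments, $X_*(0)=0$, and spectral density
\[
\frac A{\pi\xi^3}\int_0^\xi\frac{\sin z}z\,\d z .
\]
It satisfies Assumption \ref{ass} with $g\equiv1$. Its generalized derivative has covariance $A\max\{\log(1/|t-s|),0\}$. Its increments therefore have variance $Ah^2(\log(1/h)+3/2)$ for $0<h\le1$. In Steps 1--4, all notation refers to $X_*$.

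On $[0,1]$, write $X_*(t)=Y(t)+S_0t$. Let $\P^x$ be the law of $Y(t)+xt$, and let $\M=\int\P^x\d x$. For $J=[t_0,t_0+2^{-m}]$, consider the rescaled path $2^m(X_*(t_0+2^{-m}t)-X_*(t_0))$, $t\in[0,1]$. It has the law of $X_*(t)+\eta t$, with $\eta$ independent and $N(0,mA\log2)$. Consequently,
\[
s_m^2=s_0^2+mA\log2,
\]
and given $S_J=x$ the rescaled path has law $\P^x$. Since Lebesgue measure is translation invariant, rescaling from any such $J\subset[0,1]$ preserves $\M$.

\emph{Step 1: an exact identity.} Let $O=O_{[0,1/2],[1/2,1]}$. We claim that
\begin{equation}\label{MO}
\M[O]=\lambda A\log2 .
\end{equation}
By the equality case of \eqref{defect} and monotone convergence,
\begin{equation}\label{incr}
\sqrt{2\pi}\,s_m(\beta_{m+1}-\beta_m)=\int\E^x[O]\,e^{-x^2/(2s_m^2)}\d x\ \uparrow\ \M[O].
\end{equation}
Also, $s_{m+1}-s_m\sim A\log2/(2s_m)$. Hence $\beta_m/s_m\to\sqrt{2/\pi}\,\M[O]/(A\log2)$. Comparing with \eqref{terminal} proves \eqref{MO}.

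\emph{Step 2: moments.} We show that, for small $\lambda$,
\begin{equation}\label{L3}
\E^xV^3\lesssim\lambda^{3/2}(1+|x|)^3 .
\end{equation}
Put $\omega(x)=\lambda+\lambda^2x^2$ and $n=\lceil1/\lambda+x^2\rceil$. The density of $N(x,s_n^2-s_0^2)$ with respect to $N(0,s_n^2)$ has bounded $L^2$ norm. By \eqref{L2},
\[
\E^xV\le\E^xb_n(S_n)\lesssim\|U_n\|_2\lesssim\sqrt{\omega(x)} .
\]
Let $k=\lfloor1/\lambda\rfloor$, so that $\E^x\omega(S_k)\lesssim\omega(x)$. By scaling, $\E^x\bar U_{0,k}\lesssim\sqrt{\omega(x)}$. The number $K=\sup_x\E^xV^2/\omega(x)$ is finite by \eqref{trivial}. By scaling and \eqref{avg1}, the $\P^x$-variance of $\bar U_{0,k}$ is at most $CK\omega(x)/k$. Since $V\le\bar U_{0,k}$, we get $K\le C+CK/k$. So $K\lesssim1$ for small $\lambda$.

It follows that $\Xi=(V-\E^x\bar U_{0,k})_+$ satisfies $\E^x\Xi^2\lesssim\lambda^2(1+|x|)^2$. By \eqref{trivial}, $\E^x\Xi^6\lesssim(1+|x|)^6$. H\"older's inequality $\E^x\Xi^3\le(\E^x\Xi^2)^{3/4}(\E^x\Xi^6)^{1/4}$ now gives \eqref{L3}.

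\emph{Step 3: concentration.} Take $k=\lfloor\lambda^{-1/2}\rfloor$. By \eqref{L2} and monotonicity, $\|U_k\|_2\lesssim\sqrt\lambda$. By \eqref{MO} and \eqref{incr}, $\E(\bar U_{0,k}-V)=\beta_k-\beta_0\lesssim\lambda\sqrt k$. By \eqref{avg2}, $\|\bar U_{0,k}-\beta_k\|_2\lesssim\sqrt{\lambda/k}$. Thus $\E|V-\beta_0|\lesssim\lambda^{3/4}$.

Take any sequence $\lambda\to0$ along which the bounded quantity $\beta_0/\sqrt\lambda$ converges, and call the limit $c_*$. Then $V/\sqrt\lambda\to c_*$ in probability. By the Cameron--Martin theorem, the same holds for each process $X_z(t)=X_*(t)+zt$. By scaling, $V_J/\sqrt\lambda\to c_*|J|$ in probability for every dyadic $J$.

Let $L$ be a union of intervals of $\D_n$. Almost everywhere,
\[
0\le\sum_{J\in\D_n,\,J\subset L}\phi_J-\phi_L\le\sum_{J\in\D_n}\phi_J-\phi ,
\]
and the integral of the right side is $o(\sqrt\lambda)$ in probability. Each $\phi_J$ is supported on the image of $J$, and $n$ may be taken arbitrarily large. By continuity of the paths,
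\begin{equation}\label{weak}
\lambda^{-1/2}\phi_L(y)\,\d y\ \longrightarrow\ c_*\int_L\delta_{X_*(t)}\,\d t\qquad\text{weakly, in probability}.
\end{equation}
Again, the same holds for each $X_z$.

\emph{Step 4: $c_*=\sqrt A$.} Note that $\M[F]=\int\E F(X_z)\,\d z$ for $F\ge0$. Let $J$ and $J'$ be disjoint intervals with dyadic endpoints, with $J$ on the left. Let $\Theta_z$ be the double integral in \eqref{shift}, computed for $X_z$. Then $\M[O_{J,J'}]=\int\E\Theta_z\,\d z$. By \eqref{weak},
\[
\lambda^{-1}\Theta_z\to c_*^2\iint_{J\times J'}p_\zeta\big(\zeta+X_*(t)-X_*(t')+z(t-t')\big)\,\d t\,\d t'
\]
in probability. The integral of the limit over $z$ is $c_*^2\,e(J,J')$, where
\[
e(J,J')=\iint_{J\times J'}\frac{\d t\,\d t'}{t'-t},\qquad e([0,\tfrac12],[\tfrac12,1])=\log2 .
\]
If $J\subset[0,\frac12]$ and $J'\subset[\frac12,1]$, then $O_{J,J'}\le O$. Fatou's lemma and \eqref{MO} give $c_*^2e(J,J')\le A\log2$. Letting $J$ and $J'$ exhaust the two halves, we get $c_*^2\le A$.

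For the converse, let $J_1,\dots,J_4$ be the quarters of $[0,1]$ in order. For a disjoint pair of quarters,
\[
\Theta_z\lesssim V(X_z)^2\exp\big(-c\,(|z|/4-|\zeta|-\osc_{[0,1]}X_*)_+^2\big).
\]
By \eqref{L3}, the first factor has $L^{3/2}$ norm at most $C\lambda(1+|z|)^2$. The second factor is at most $1$ and has $L^3$ norm at most $Ce^{-cz^2}$. So $\lambda^{-1}\Theta_z$ is uniformly integrable for each $z$, and its mean is dominated by an integrable function of $z$. Hence $\lambda^{-1}\M[O_{J,J'}]\to c_*^2e(J,J')$ for these pairs. Now
\[
O\le O_{J_2,J_3}+O_{J_1,J_3}+O_{J_1,J_4}+O_{J_2,J_4}.
\]
By scaling, $\M[O_{J_2,J_3}]=\frac12\M[O]$ and $e(J_2,J_3)=\frac12\log2$. Therefore $\frac12A\log2\le\frac12c_*^2\log2$. So $c_*=\sqrt A$ for every choice of the sequence, and the conclusion of the theorem holds for $X_*$.

\emph{Step 5: transfer to $X$.} By the Feldman--H\'ajek theorem \cite{Bogachev}, two centered Gaussian laws are equivalent if their covariance forms define equivalent norms and differ by a Hilbert--Schmidt form. We apply this to $X-X(0)$ and $X_*$ on $[0,1]$.

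By Lemma \ref{lem:norm}, both norms are equivalent to $\|\cdot\|_*$ on measures of mass zero. This is the Sobolev norm of $H^{-3/2}(\R)$. By \eqref{log}, the forms differ by $\iint r(t-s)\,\mu(\d t)\mu'(\d s)$ for some $r\in C^3(\R)$. After a smooth cutoff outside $[0,1]^2$, this kernel lies in $H^3(\R^2)\subset H^{3/2}(\R)\otimes H^{3/2}(\R)$. So the difference is Hilbert--Schmidt, and the laws are equivalent. Convergence in probability therefore passes to $X-X(0)$, and by translation to $X$. \qed

\section{Proofs of Theorems \ref{th:crit}, \ref{th:tail} and \ref{th:exact}}\label{s:pfmain}

Here $X$ is stationary. The process $X(T\,\cdot)$ satisfies the same hypotheses as $X$, with $A$ replaced by $AT^2$. So we may take $T=1$, except in the proof of \eqref{stable}. Fix $y$ and write $N=N(y;[0,1])$.

\subsection{Proof of Theorem \ref{th:crit}}
If the integral converges, then $\P\{N=\infty\}>0$ by \cite{Klein}. This also follows from Theorem \ref{th:tail}.

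Suppose that it diverges. Then $\E V\to0$ as $\lambda\to0$. For $\gamma<0$, this is part of Theorem \ref{th:gen}. For $\gamma\ge0$, we have $G(n)\to\infty$ by \eqref{sn}, and we let $\lambda\to0$ and then $n\to\infty$ in \eqref{gen2}. By \eqref{level},
\[
\P\{N=\infty\}\le\E\phi(y)\lesssim\E V\to0 .
\]

Suppose also that $m_2=\infty$, so that $s_n\to\infty$ and $a_n=o(s_n)$. Choose $n_i$ so sparse that $s_{n_{i-1}}/s_{n_i}$ and $a_{n_i}/s_{n_i}$ are summable. By Lemma \ref{lem:slope}(ii), almost surely,
\[
Z_{I_{n_i}}/s_{n_i}=(S_{n_i}-S_{n_{i-1}})/s_{n_i}+o(1).
\]
The leading terms are independent centered Gaussian variables whose variances tend to $1$. So the right difference quotients at $0$ are a.s.\ unbounded above and below. By stationarity and Fubini's theorem, almost surely this holds at almost every $t$. At such a point $t$, the path is not differentiable and takes the value $X(t)$ infinitely often nearby. The occupation measure on $[0,1]$ is therefore carried by $\{y':N(y';[0,1])=\infty\}$, which is a.s.\ a null set. \qed

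\subsection{Proof of Theorem \ref{th:tail}}
Put $k_n=s_nG(n)$ and $F(k)=\E[N\wedge k]$. We first show that $F(k_n)\asymp s_n$ for large $n$. Since $\phi(y)\asymp1\wedge\lambda N$, the upper bound follows from \eqref{level} and \eqref{gen2} with $\lambda=1/k_n$.

For the lower bound, let $\delta=2^{-n}$. Let $N_n\le N$ be the number of intervals in $\D_n$ at whose endpoints $X-y$ has opposite signs. The sum and the difference of $X(t)$ and $X(t+\delta)$ are independent. So each interval is counted with probability $\asymp\sigma(\delta)$, and $\E N_n\asymp s_n$.

Consider two intervals with left endpoints $t$ and $t+h$. The vector
\[
\mathbf x=\big(X(t),\,(X(t+h)-X(t))/\sigma(h)\big)
\]
has uniformly nondegenerate covariance for $0<h\le1$. Let $\Xi$ be the sum of the absolute increments of $X$ over the two intervals, divided by $\sigma(\delta)$. By Gaussian regression, $\Xi\le\Xi_0+C|\mathbf x|$, where $\Xi_0$ is independent of $\mathbf x$ and $\|\Xi_0\|_2\le2$. If both intervals are counted, then
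\[
|\mathbf x_1-y|\le\sigma(\delta)\,\Xi,\qquad|\mathbf x_2|\le\frac{\sigma(\delta)}{\sigma(h)}\,\Xi .
\]
By \eqref{first} and \eqref{potter}, $\sigma(\delta)/\sigma(h)\lesssim(\delta/h)^{1/2}$. So if $h\ge K\delta$, with $K$ and $n$ large, these inequalities force $\Xi\le2\Xi_0+C$. Conditioning on $\Xi_0$, we see that both intervals are counted with probability at most $C\sigma(\delta)^2/\sigma(h)$. Hence, by \eqref{sn},
\[
\E N_n^2\lesssim s_n+s_n^2G(n)\lesssim s_nk_n .
\]
Since $N_n\wedge k\ge N_n-N_n^2/k$, we get $F(Ck_n)\gtrsim s_n$ for a large $C$. By concavity of $F$, it follows that $F(k)\asymp s_n$ whenever $k\asymp k_n$.

For such $k$, we have $\P\{N>k\}\le F(k)/k\lesssim1/G(n)$. By \eqref{sn}, there is a fixed integer $K'$ with $F(k_{K'n})\ge2F(k)$, and $k_{K'n}\lesssim k_n$. Thus
\[
k_{K'n}\,\P\{N>k\}\ge F(k_{K'n})-F(k)\gtrsim s_n,
\]
so $\P\{N>k\}\gtrsim1/G(n)$. Take $n=\lceil x\rceil$ to get the first assertion. If $|\gamma|<1$, then $G(n)\asymp n/s_n$ and $k_n\asymp n$, which gives the second. \qed

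\subsection{Proof of Theorem \ref{th:exact}}
By \eqref{gen1}, $V/\sqrt\lambda$ is bounded in $L^2$. So Theorem \ref{th:occ} and \eqref{level} give
\begin{equation}\label{laplace}
\frac{\E\phi(y)}{\sqrt\lambda}\to\sqrt A\int_0^1\E\,p_{\zeta_0}\big(y-(X(t)-\zeta_0)\big)\,\d t=\sqrt A\,p(y).
\end{equation}
The last equality holds because $\zeta_0$ and $X(t)-\zeta_0$ are independent. Now $\E\phi(y)=\lambda\sum_{k\ge0}(1-\lambda)^k\P\{N>k\}$. Karamata's Tauberian theorem for power series with monotone coefficients \cite[Corollary 1.7.3]{BGT} yields \eqref{exact}.

We turn to \eqref{stable}. Under the additional hypothesis, $\log f$ is uniformly continuous and $f(\xi+z)\lesssim(1+|z|)^3f(\xi)$. With $\Phi$ as in Lemma \ref{lem:slope}, put $f_L(\xi)=\int f(\xi+z/L)\Phi(z)\,\d z$. Then $f_L/f\to1$ uniformly as $L\to\infty$, and the Fourier transform of $f_L$ is supported in $[-L/2,L/2]$. So the spaces spanned by $X$ on sets at mutual distances at least $L$ satisfy Lemma \ref{lem:chaos} with $\Lambda=1+\epsilon_L$, where $\epsilon_L\to0$.

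Fix $\theta>0$ and integers $L,M\ge1$. Put $\lambda=1-e^{-\theta/T^2}$ and $\varkappa=p(y)\sqrt{A\theta}$. Place blocks of length $L^2$ in $[0,T]$, separated by gaps of length $L$. Use as many blocks as possible subject to their number being a multiple of $M$, and divide them into $M$ equal groups. The rest of $[0,T]$ is covered by $T/L+O_{L,M}(1)$ unit intervals. By \eqref{laplace}, removing it changes $\E e^{-\theta N(y;[0,T])/T^2}$ by at most $C/L+o(1)$.

Let $\phi_i$ be the value of $\phi_J(y)$ on the $i$th block. Within one group, \eqref{laplace} and Lemma \ref{lem:chaos} give
\[
\Sigma:=\sum_i\E\phi_i\to\frac{\varkappa L}{M(L+1)},\qquad\sum_{i\ne j}\E[\phi_i\phi_j]\le\epsilon_L\Sigma+\Sigma^2 .
\]
By Bonferroni's inequalities, $\E\prod_i(1-\phi_i)=1-\Sigma+O(\epsilon_L\Sigma+\Sigma^2)$ for each group. Next, apply Lemma \ref{lem:chaos} to the sum and the difference of two $[0,1]$-valued functions of sets at distance at least $L$. Their covariance is at most $\epsilon_L$ in modulus. So the expectation factors over the groups, up to an error $M\epsilon_L$. Altogether,
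\[
\limsup_{T\to\infty}\Big|\E e^{-\theta N(y;[0,T])/T^2}-\Big(1-\frac{\varkappa L}{M(L+1)}\Big)^M\Big|\lesssim\frac1L+M\epsilon_L+\frac1M
\]
for large $M$. Let $L\to\infty$ and then $M\to\infty$. The Laplace transform converges to $e^{-p(y)\sqrt{A\theta}}$, which is that of $Ap(y)^2/(2\mathsf Z^2)$. \qed

\section{Linear SPDEs}\label{s:spde}

Consider \eqref{spde} on $\R^d$, with noise covariance $\Lambda(t-s)|x-x'|^{-\ell}$, where $0<\ell\le d$. The spatial factor is read as $\delta(x-x')$ when $\ell=d$. The temporal factor is $\Lambda(r)=|r|^{2H-2}$ for $H\in(1/2,1)$, and $\Lambda=\delta$ for $H=1/2$. The solution has critical spatial regularity when $2H\alpha=\ell+2$; see \cite[Section 7]{LZ}.

\begin{theorem}\label{th:lines}
Suppose that $2H\alpha=\ell+2$. Fix $t>0$, a point $x_0\in\R^d$ and a unit vector $\mathbf e$. Then $X(r)=u(t,x_0+r\mathbf e)$ satisfies Assumption \ref{ass} with $g\equiv1$, and \eqref{log} for some $A>0$. Consequently, $X$ is not locally nondeterministic, its occupation measure is a.s.\ singular, each level set is a.s.\ locally finite, and \eqref{exact} holds.
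\end{theorem}

\begin{proof}
The fundamental solution has spatial Fourier transform $e^{-t|\xi|^\alpha}$. So $u(t,\cdot)$ is stationary, with spectral density
\begin{equation}\label{spec}
c_{d,\ell}|\xi|^{\ell-d}\int_0^t\!\!\int_0^t\Lambda(r-s)e^{-(r+s)|\xi|^\alpha}\d r\,\d s=c_{d,\ell}|\xi|^{-d-2}\Psi(t|\xi|^\alpha),
\end{equation}
where $\Psi(z)=\int_0^z\int_0^z\Lambda(r-s)e^{-r-s}\d r\,\d s=\Psi(\infty)+O(e^{-z/2})$. Integrate out the directions orthogonal to $\mathbf e$. For $|\xi|\ge1$, the spectral density of $X$ is then positive, and equal to $\frac A2|\xi|^{-3}$ plus a term that decays faster than every power, for some $A>0$. Hence, up to a $C^\infty$ function of $h$,
\[
\sigma^2(h)=2A\int_1^\infty\frac{1-\cos h\xi}{\xi^3}\,\d\xi=2Ah^2\int_{|h|}^\infty\frac{1-\cos z}{z^3}\,\d z .
\]
Expanding the cosine shows that the right side is $Ah^2\log(1/|h|)$ plus an entire function. Now apply Proposition \ref{prop:lnd} and Theorems \ref{th:crit} and \ref{th:exact}.
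\end{proof}

\subsection{Proof of Theorem \ref{th:spde}}
Take $d=\ell=1$ in Theorem \ref{th:lines}, so that $c_{1,1}=1/(2\pi)$. The left side of \eqref{spec} is then continuous and positive on $\R$, so \eqref{stable} applies as well. Finally,
\[
\Psi(\infty)=2\int_0^\infty e^{-2s}\d s\int_0^\infty r^{2H-2}e^{-r}\d r=\Gamma(2H-1),
\]
which gives $A=\Gamma(2H-1)/\pi$. \qed

\begin{thebibliography}{99}
\bibitem{Allaart} P.~C. Allaart. Level sets of signed Takagi functions. arXiv:1209.6120.
\bibitem{AP} J.~M. Anderson and L.~D. Pitt. Probabilistic behaviour of functions in the Zygmund spaces $\Lambda^*$ and $\lambda^*$. \emph{Proc. London Math. Soc.}, 59:558--592, 1989.
\bibitem{BM} E.~Bacry and J.-F. Muzy. Log-infinitely divisible multifractal processes. \emph{Comm. Math. Phys.}, 236:449--475, 2003.
\bibitem{Berman} S.~M. Berman. Local times and sample function properties of stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.}, 137:277--299, 1969.
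\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{Bogachev} V.~I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem{Buc} Z.~Buczolich. Irregular 1-sets on the graphs of continuous functions. \emph{Acta Math. Hungar.}, 121:371--393, 2008.
\bibitem{CLX} L.~Chen, C.~Y. Lee, and P.~Xia. Strong local nondeterminism for stochastic time-fractional slow and fast diffusion equations. arXiv:2602.05317.
\bibitem{GH} D.~Geman and J.~Horowitz. Occupation densities. \emph{Ann. Probab.}, 8:1--67, 1980.
\bibitem{HSWX} R.~Herrell, R.~Song, D.~Wu, and Y.~Xiao. Sharp space-time regularity of the solution to stochastic heat equation driven by fractional-colored noise. \emph{Stoch. Anal. Appl.}, 38:747--768, 2020.
\bibitem{Ito} K.~It\^o. The expected number of zeros of continuous stationary Gaussian processes. \emph{J. Math. Kyoto Univ.}, 3:207--216, 1964.
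\bibitem{Janson} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{Klein} R.~Klein. A representation theorem on stationary Gaussian processes and some local properties. \emph{Ann. Probab.}, 4:844--849, 1976.
\bibitem{Kratz} M.~F. Kratz. Level crossings and other level functionals of stationary Gaussian processes. \emph{Probab. Surv.}, 3:230--288, 2006.
\bibitem{LM} J.~C. Lagarias and Z.~Maddock. Level sets of the Takagi function: generic level sets. arXiv:1011.3183.
\bibitem{LZ} C.~Y. Lee and T.~Zhang. Sharp moduli of continuity for Gaussian fields and stochastic PDEs via correlation bounds. arXiv:2607.20956.
\bibitem{Lifshits} M.~A. Lifshits. On the occupation times of Gaussian stationary processes. \emph{Zap. Nauchn. Sem. LOMI}, 97:110--126, 1980. English translation: \emph{J. Soviet Math.}, 24:555--568, 1984.
\bibitem{Lyons} R.~Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.}, 20:2043--2088, 1992.
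\bibitem{Ylv} N.~D. Ylvisaker. The expected number of zeros of a stationary Gaussian process. \emph{Ann. Math. Statist.}, 36:1043--1046, 1965.
\end{thebibliography}

\end{document}
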